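\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{examp}[propo]{Example}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}


\begin{document}

\title{Popov's finiteness theorem for algebras of invariants\\ of semisimple groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a module without trivial direct summands for a semisimple algebraic group $G$ in any characteristic. We bound $\dim V$ in terms of the rank of $G$ and either the homological dimension or the complete intersection defect of the algebra of invariants. If $G$ is simple and this algebra is a complete intersection, then $\dim V$ is at most an absolute constant times $\dim G$.
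\end{abstract}

\section{Introduction}

This paper concerns the problem of how large a module $V$ for a connected semisimple group $G$ can be if its algebra of invariants $k[V]^G$ has a simple structure. The field $k$ is algebraically closed of characteristic $p\geq0$, and modules are rational and finite-dimensional. Write $k[V]^G=S/I$, where $S$ is a graded polynomial algebra with as few variables as possible. The \emph{homological dimension} of $k[V]^G$ is the length of its minimal free resolution over $S$. The \emph{complete intersection defect} is the minimal number of generators of $I$ minus the height of $I$. The first number vanishes exactly for polynomial algebras, and the second exactly for complete intersections.

For $p=0$ the answer is Popov's finiteness theorem \cite{Po1,Po2}: up to isomorphism and trivial summands, $G$ has only finitely many modules whose algebra of invariants has a given homological dimension. If the algebra is polynomial and $V$ has no trivial summand, then $\dim V\leq 2\dim G$ by a theorem of Knop \cite{Kn}, see \cite[Theorem 8.9]{PV}. The irreducible modules of this kind for simple groups are listed in \cite{KPV}. Complete intersections and related measures of complexity were studied by Nakajima \cite{Na} and Gordeev \cite{Go}.

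The main tools of this theory are the Hochster--Roberts theorem and Luna's slice theorem, and neither is available in general when $p>0$. Algebras of invariants need not be Cohen--Macaulay \cite{Ke}, and slice theorems require extra hypotheses, such as the bounds on $p$ in \cite{BDP}. One also has to allow for non-split extensions, Frobenius twists and non-reduced stabilizers. Garibaldi and Guralnick \cite{GG} determine, in every characteristic, the faithful irreducible modules of simple groups with $\dim k[V]^G<\dim G$. For finite groups there are characteristic-free obstructions of a topological nature \cite{KW,DJ}. As far as we know, it has remained open whether Popov's theorem holds for arbitrary modules of a semisimple group when $p>0$. Our main result shows that it does, with a bound independent of $p$, and that the same holds for the complete intersection defect.

\begin{theo}\label{main}
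Let $G$ be a connected semisimple group of rank $n$ with $s$ simple factors and $\nu$ positive roots, and let $V$ be a $G$-module with no trivial direct summand. Suppose that the homological dimension or the complete intersection defect of $k[V]^G$ is at most $t$. Then
$$\dim V\leq 6ns(\nu+t+5).$$
\end{theo}

For simple groups we obtain the correct dependence on the rank.

\begin{theo}\label{simple}
There is an absolute constant $C$ such that, if $G$ is simple and $V,n,t$ are as in Theorem {\rm\ref{main}}, then
$$\dim V\leq C(\dim G+nt).$$
\end{theo}

Thus Knop's inequality holds up to a constant factor in every characteristic, and for all complete intersections. Our constant is large, and we do not decide whether Knop's value $2$ remains valid for polynomial algebras when $p>0$.

For $p>0$ the number of isomorphism classes of the modules in Theorem \ref{main} can be infinite, even if we identify a module with its Frobenius twists (Example \ref{twist}). Finiteness then takes the following form.

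\begin{corol}\label{finite}
Fix a root system and an integer $t\geq0$. There are an integer $M$ and a finite set $\Lambda$ of dominant weights, both independent of $p$, with the following property. If $G$ is simply connected with this root system and $V$ is as in Theorem {\rm\ref{main}}, then $V$ has at most $M$ composition factors, and each of them is a tensor product of at most $M$ Frobenius twists of irreducible modules with highest weights in $\Lambda$.
\end{corol}

For $p=0$ this contains Popov's theorem. In Section \ref{appl} we also restrict the irreducible modules that can occur for groups of large rank to a short list.

These results come from a geometric inequality. A vector is called \emph{stable} if its orbit is closed and its stabilizer is finite.

\begin{theo}\label{geom}
Let $G\neq1$ be a connected reductive group and $V$ a $G$-module. Let $c$ be the codimension of the set of non-stable vectors of $V$. Let $d$ be the height of $I$, and $\delta$ the complete intersection defect of $k[V]^G$. Then
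$$c\leq d+2\qquad\text{and}\qquad c\leq\delta+5.$$
\end{theo}

Equality can occur in the first inequality, see Example \ref{sharp}. To prove the theorem we descend a characteristic class of degree $4$ to the stable part of the quotient. We then show that such a class cannot exist on a variety of small codimension, or on one defined by few equations. For small codimension we adapt the Gysin map argument in Hartshorne's proof \cite{Ha} of Barth's theorem \cite{Ba}. The use of a Lefschetz type theorem against complete intersections goes back, for finite groups, to Kac and Watanabe \cite{KW}. Inseparability causes no difficulty, because $\ell$-adic cohomology does not detect it.

To pass from $c$ to $\dim V$ we count weights. Lemmas \ref{zero} and \ref{half} are variants of estimates used in characteristic $0$ by Edidin, Satriano and Whitehead \cite{ESW} for modules whose non-stable locus contains a divisor.

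\section{Notation}

Algebraic groups and their subgroups are taken to be reduced. Throughout, $G\neq1$ is connected and reductive, $T$ is a maximal torus, $W$ is the Weyl group, $n=\dim T$, and $\nu$ is the number of positive roots. We write $L(\om)$ for the irreducible module with highest weight $\om$. The fundamental weights $\om_i$ and the vectors $\ep_i$ are those of Bourbaki. If $p=0$ then every dominant weight counts as restricted, and $1$ is the only power of $p$.

Let $V$ be a $G$-module. Its weight spaces are denoted by $V_\mu$, and
$$m(V)=\dim V-\dim V^T$$
is the number of non-zero weights, counted with multiplicity. For a cocharacter $\lam$ of $T$, let $V_{\lam\geq0}$ and $V_{\lam<0}$ be the sums of the $V_\mu$ with $\langle\mu,\lam\rangle\geq0$ and $\langle\mu,\lam\rangle<0$, respectively. The subspace $V_{\lam\geq0}$ is stable under the parabolic subgroup $P_\lam$ generated by $T$ and the root subgroups $U_\al$ with $\langle\al,\lam\rangle\geq0$. Hence $G\cdot V_{\lam\geq0}$ is closed, and we set
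$$c_\lam(V)=\codim_V\,G\cdot V_{\lam\geq0}.$$

Put $X=\Spec k[V]^G$ and let $\pi:V\to X$ be the quotient map. Let $k[V]^G=S/I$ as above, where $S$ has $e$ variables. Then $X$ is a closed irreducible subvariety of $A=\Spec S$. We denote its codimension by $d$ and the complete intersection defect by $\delta$, so $I$ has $d+\delta$ generators. By the Auslander--Buchsbaum formula, $d$ does not exceed the homological dimension. The group $\Gamma=\mathbb G_m$ acts on $V$ by scalars, and hence on $X$ and $A$ with positive weights.

To treat the simple factors of $G$ one at a time we need a relative notion of stability. Let $K\neq G$ be a closed connected normal subgroup of $G$. Set $H=G/K$ and $Y=\Spec k[V]^K$, and let $\rho:V\to Y$ be the quotient map. Then $X$ is the quotient of $Y$ by $H$. The set $Y^\circ$ of $H$-stable points of $Y$ is the preimage of an open subset $X^\circ$ of $X$. The action of $H$ on $Y^\circ$ is proper, with geometric quotient $X^\circ$. For these and other standard facts on quotients in arbitrary characteristic we refer to \cite{MFK}. We put
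$$Z=X\setminus X^\circ,\qquad V^\circ=\pi^{-1}(X^\circ),\qquad c_K(V)=\codim_V\pi^{-1}(Z).$$
These sets are $\Gamma$-stable, and $\pi(0)\in Z$ as $\dim H>0$. For $K=1$ the number $c_K(V)$ is the $c$ of Theorem \ref{geom}.

Cohomology is \'etale cohomology with coefficients in $\Ql$, where $\ell\neq p$, and Tate twists are omitted. A subscript denotes a support or a group of equivariance. Thus $H^*_\Gamma(\mathrm{pt})=\Ql[h]$ with $\deg h=2$, and $H^*_{T\times\Gamma}(\mathrm{pt})$ is the polynomial algebra on $h$ and a basis of the character group of $T$, all in degree $2$.

\section{Preliminaries}

\begin{lemma}\label{collapse}
Let $V$ be a $G$-module and $\lam$ a cocharacter of $T$.

$(1)$ If a subspace $U\supseteq V_{\lam\geq0}$ is stable under a parabolic subgroup $P$, then $c_\lam(V)\geq\codim_VU-\dim G/P$. In particular,
$$c_\lam(V)\geq\dim V_{\lam<0}-\dim G/P_\lam\geq\dim V_{\lam<0}-\nu.$$

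$(2)$ If $V'$ is the direct sum of some of the factors of a composition series of $V$, then $c_\lam(V)\geq c_\lam(V')$.
\end{lemma}

\begin{proof}
(1) The set $G\cdot U$ is the image of the bundle $G\times^PU$.

(2) If $V=V'\oplus V''$ then $G\cdot V_{\lam\geq0}\subseteq (G\cdot V'_{\lam\geq0})\times V''$, and the claim holds. So it suffices to show that $c_\lam$ does not change under semisimplification.

Choose a $T$-stable decomposition $V=\bigoplus V_i$ whose partial sums $\bigoplus_{i\leq j}V_i$ form the composition series. For $z\in k$ and $g\in G$, multiply the block of $g$ that maps $V_j$ to $V_i$ $(i\leq j)$ by $z^{j-i}$. This gives a family of representations $\phi_z$ on $V$ which all agree on $T$. For $z\neq0$ they are equivalent to the given one, and $\phi_0$ is its semisimplification. The set
$$\{(z,\phi_z(g)v):z\in k,\ g\in G,\ v\in V_{\lam\geq0}\}$$
is irreducible, and it is closed in $\mathbb A^1\times V$ because $G/P_\lam$ is complete. It maps onto $\mathbb A^1$, so all fibres have the same dimension.
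\end{proof}

The next lemma is a relative form of the Hilbert--Mumford criterion.

\begin{lemma}\label{HM}
There is a cocharacter $\lam$ of $T$, with image not contained in $K$, such that $c_\lam(V)\leq c_K(V)$.
\end{lemma}

\begin{proof}
There are only finitely many subspaces $V_{\lam\geq0}$. So it is enough to find, for each $v\in\pi^{-1}(Z)$, a cocharacter $\lam$ of $G$ with image not in $K$ such that $\lim_{z\to0}\lam(z)v$ exists.

By \cite[Theorem 1.4]{Kf}, there is a cocharacter $\lam_1$ of $G$ such that $w=\lim_{z\to0}\lam_1(z)v$ exists and $Gw$ is closed. We may assume that $\lam_1$ has image in $K$. The orbit $H\rho(w)=\rho(Gw)$ is closed and lies over $Z$, so $\rho(w)$ has infinite stabilizer in $H$.

All $K$-orbits in $Gw$ have the same dimension, so they are closed. Hence $\rho(gw)=\rho(w)$ implies $gw\in Kw$, and therefore $G_w$ maps onto the stabilizer of $\rho(w)$. As $Gw$ is affine, the identity component of $G_w$ is reductive \cite{Ri}. Let $T_1$ be a maximal torus of it containing the image of $\lam_1$. The image of $T_1$ in $H$ is a maximal torus of a reductive group of positive dimension. So $T_1$ has a cocharacter $\lam_2$ with image not in $K$.

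Now $w$ is fixed by $T_1$, and $v-w$ is a sum of $T_1$-weight vectors with positive weights for $\lam_1$. Thus $\lam=a\lam_1+\lam_2$ has the required properties for large $a$.
\end{proof}

\begin{lemma}\label{codimZ}
$\codim_XZ\geq c_K(V)$.
\end{lemma}

\begin{proof}
The map $\pi$ is surjective and all its fibres have dimension at least $\dim V-\dim X$. So $\dim\pi^{-1}(Z)\geq\dim Z+\dim V-\dim X$.
\end{proof}

We collect the known facts on cohomology that we need.

\begin{lemma}\label{coh}
$(1)$ Let a torus $D$ act linearly on a vector space $E$, and let $E'$ be a closed $D$-stable subset of codimension at least $b$. Then $H^j_D(\mathrm{pt})\to H^j_D(E\setminus E')$ is bijective for $j\leq2b-2$.

$(2)$ The pullback $H^*_\Gamma(X^\circ)\to H^*_{H\times\Gamma}(Y^\circ)$ is bijective.

$(3)$ $H^j_Z(X)=0$ for $j<\codim_XZ-\delta$.
\end{lemma}

\begin{proof}
(1) As $E$ is smooth, cohomology with support in $E'$ vanishes in degrees less than $2b$.

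(2) Since the action of $H$ on $Y^\circ$ is proper, the stack $[Y^\circ/H]$ has finite diagonal, and $f:[Y^\circ/H]\to X^\circ$ is its coarse moduli space. For such a map $Rf_*\Ql=\Ql$ in every characteristic, see \cite[\S5]{Ol}. Indeed, $f$ is proper, and its geometric fibres are, up to nilpotents, classifying stacks of finite group schemes, which have the rational cohomology of a point. By smooth base change the same equality holds for $[Y^\circ/(H\times\Gamma)]\to[X^\circ/\Gamma]$, which gives (2).

(3) We use the perverse $t$-structure. If $i$ is the inclusion of the zero set of one regular function, then $i^*[-1]$ preserves ${}^pD^{\geq0}$ by \cite[4.1.10]{BBD}. The complex $\Ql[e]$ on $A$ is perverse, and $X$ is defined by $d+\delta$ equations. Hence $\Ql[\dim X-\delta]\in{}^pD^{\geq0}(X)$. For the inclusion $i:Z\to X$ the functor $i^!$ preserves ${}^pD^{\geq0}$, and an object of ${}^pD^{\geq0}(Z)$ has no cohomology sheaves in degrees less than $-\dim Z$. So $i^!\Ql$ has none in degrees less than $\dim X-\delta-\dim Z$.
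\end{proof}

Finally, we bound the multiplicity of the zero weight.

\begin{lemma}\label{zero}
If $G$ is semisimple and $V$ has no trivial direct summand, then $\dim V\leq3m(V)$.
\end{lemma}

\begin{proof}
Let $\beta$ run over the simple roots and their negatives. The groups $U_\beta=\{x_\beta(z):z\in k\}$ generate $G$. For $v\in V^T$ we have $x_\beta(z)v=v+\sum_{j\geq1}z^jX_{\beta,j}v$ with linear maps $X_{\beta,j}:V^T\to V_{j\beta}$. The weights $j\beta$ are non-zero and pairwise distinct, and $V^G$ is the common kernel of these maps. So $V^G$ has codimension at most $m(V)$ in $V^T$.

In the same way, $(V^*)^G$ has codimension at most $m(V)$ in $(V^*)^T=(V^T)^*$. If $\dim V^T>2m(V)$, then these two subspaces are not orthogonal. So there are $v\in V^G$ and $f\in(V^*)^G$ with $f(v)\neq0$, and $V=kv\oplus\ker f$, contrary to the assumption.
\end{proof}

\section{The non-stable locus: a proof of Theorem \ref{geom}}

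Theorem \ref{geom} is the case $K=1$ of the following result.

\begin{theo}\label{rel}
For every closed connected normal subgroup $K\neq G$ we have $c_K(V)\leq d+2$ and $c_K(V)\leq\delta+5$.
\end{theo}

\begin{proof}
Put $c=c_K(V)$. We may assume that $c>0$, so that $X^\circ$ is non-empty.

\medskip
(i) \emph{A class of degree $4$.} Choose a faithful $H$-module and let $c_1,c_2\in H^*_H(\mathrm{pt})$ be its Chern classes. The pullback of $c_1^2-2c_2$ to $H^4_T(\mathrm{pt})$ is
$$x=\sum\mu^2,$$
where $\mu$ runs over the $T$-weights of that module. As $T$ maps onto a maximal torus of $H\neq1$, these rational linear forms are not all zero. Hence $x\neq0$.

By Lemma \ref{coh}(2), there is a class $\xi\in H^4_\Gamma(X^\circ)$ whose pullback to $H^4_{H\times\Gamma}(Y^\circ)$ equals that of $c_1^2-2c_2$. The map $\pi:V^\circ\to X^\circ$ factors through $Y^\circ$. Therefore
\begin{equation}\label{pull}
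\pi^*\xi=x\quad\text{in }H^4_{T\times\Gamma}(V^\circ).
\end{equation}

(ii) \emph{The first inequality.} Suppose that $c\geq d+3$. Let $\gamma\in H^{2d}_{\Gamma,X}(A)$ be the cycle class of $X$. Its image in $H^{2d}_\Gamma(A)$ is $ah^d$ for some $a\in\Ql$. Here $a\neq0$. Indeed, cutting $X$ by a homogeneous system of parameters gives a positive multiple of the class of the origin, and that class is a non-zero multiple of $h^e$.

Set $A^\circ=A\setminus Z$ and let $i:X^\circ\to A^\circ$ be the closed embedding. The cohomology of $A^\circ$ with support in $X^\circ$ is $H^*_\Gamma(X^\circ,i^!\Ql)$, which is a module over $H^*_\Gamma(X^\circ)$. The composite
$$H^*_{\Gamma,X^\circ}(A^\circ)\longrightarrow H^*_\Gamma(A^\circ)\stackrel{i^*}{\longrightarrow}H^*_\Gamma(X^\circ)$$
is induced by $i^!\Ql\to i^*\Ql$, so it is a homomorphism of modules. Let $\eta\in H^{2d+4}_\Gamma(A^\circ)$ be the image of $\xi\cdot\gamma|_{A^\circ}$. Then $i^*\eta=ah^d\xi$.

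By Lemma \ref{codimZ}, the codimension of $Z$ in $A$ is at least $d+c\geq d+3$. So Lemma \ref{coh}(1) gives $\eta=bh^{d+2}$ for some $b\in\Ql$. Thus $ah^d\xi=bh^{d+2}$ on $X^\circ$, and by (\ref{pull})
$$ah^dx=bh^{d+2}\quad\text{in }H^{2d+4}_{T\times\Gamma}(V^\circ).$$
As $2d+4\leq2c-2$, Lemma \ref{coh}(1) shows that this equality holds in the polynomial algebra $H^*_{T\times\Gamma}(\mathrm{pt})$. This is impossible, because $ax$ is non-zero and does not involve $h$.

\medskip
(iii) \emph{The second inequality.} Suppose that $c\geq\delta+6$. Forgetting the action of $\Gamma$ in (\ref{pull}), we get a class in $H^4(X^\circ)$ whose pullback to $H^4_T(V^\circ)$ is $x$. This pullback is non-zero by Lemma \ref{coh}(1), since $c\geq3$. So $H^4(X^\circ)\neq0$.

On the other hand, consider the exact sequence
$$H^4(X)\longrightarrow H^4(X^\circ)\longrightarrow H^5_Z(X).$$
The action of $\Gamma$ extends to a morphism $\mathbb A^1\times X\to X$ which contracts $X$ to a point, so $H^4(X)=0$. By Lemmas \ref{codimZ} and \ref{coh}(3), $H^5_Z(X)=0$. Hence $H^4(X^\circ)=0$, a contradiction.
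\end{proof}

\begin{examp}\label{sharp}
Let $SL_N$ act on $N\times u$ matrices by left multiplication, where $u\geq N$. The non-stable matrices are those of rank less than $N$, so $c=u-N+1$. The invariants are generated by the maximal minors. For $u=N+1$ these are algebraically independent, so $d=0$ and $c=2$. For $N=2$ and $u=4$ they satisfy one Pl\"ucker relation, so $d=1$ and $c=3$. In both cases $c=d+2$. In the first case $\dim V>\dim G$, so the term $\dim G$ in Theorem \ref{simple} has the right order.
\end{examp}

\section{Counting weights: proofs of Theorems \ref{main} and \ref{simple}}

In this section $G$ is semisimple. Our task is to bound $m(V)$ in terms of $c_\lam(V)$.

\subsection{A bound for all semisimple groups}

\begin{lemma}\label{half}
Let $\lam\neq0$ be a cocharacter of $T$ and let $E$ be the real span of $W\lam$. The number of weights of $V$ that do not vanish on $E$, counted with multiplicity, is at most $2n(\nu+c_\lam(V))$.
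\end{lemma}

\begin{proof}
Choose a basis $\lam_1,\dots,\lam_r$ of $E$ in $W\lam$. The elements of $W\lam$ have sum $0$, so they generate $E$ as a cone. By Carath\'eodory's theorem, $-(\lam_1+\dots+\lam_r)$ is a non-negative combination of some elements $\lam_{r+1},\dots,\lam_{2r}$ of $W\lam$.

A weight that is non-negative on all of $\lam_1,\dots,\lam_{2r}$ therefore vanishes on $\lam_1,\dots,\lam_r$, and so on $E$. Hence the number in question is at most
$$\sum_{i=1}^{2r}\dim V_{\lam_i<0}=2r\dim V_{\lam<0}.$$
It remains to apply Lemma \ref{collapse}(1).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $G_1,\dots,G_s$ be the simple factors of $G$, and let $E_i$ be the real span of the coroots of $G_i$. Fix $i$ and let $K$ be the product of the other factors. By Theorem \ref{rel} and Lemma \ref{HM}, there is a cocharacter $\lam$ with image not in $K$ such that $c_\lam(V)\leq t+5$.

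Some root $\al$ of $G_i$ is not orthogonal to $\lam$. So the span of $W\lam$ contains $\al^\vee$, and hence $E_i$. By Lemma \ref{half}, at most $2n(\nu+t+5)$ weights of $V$, with multiplicity, are non-zero on $E_i$. Every non-zero weight is non-zero on some $E_i$, so $m(V)\leq2ns(\nu+t+5)$. Lemma \ref{zero} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{finite}}]
Let $M$ be the bound in Theorem \ref{main}. By Steinberg's tensor product theorem, each composition factor of $V$ is a tensor product of at most $\log_2M$ twists of modules $L(\om)$ with $\om\neq0$ restricted. If $\al$ is a simple root, then $\om-j\al$ is a weight of $L(\om)$ for $0\leq j\leq\langle\om,\al^\vee\rangle$. So we can take for $\Lambda$ the set of dominant weights whose coefficients are all less than $M$.
\end{proof}

\begin{examp}\label{twist}
Let $p>0$, $G=SL_2$ and $V=L(\om_1)\oplus L(q\om_1)$, where $q$ is a power of $p$. A general orbit has dimension $3$, and $v_1^qw_2-v_2^qw_1$ is an invariant of $(v,w)\in V$. So $k[V]^G$ is a normal graded algebra of dimension $1$, that is, a polynomial algebra. No two of these modules are Frobenius twists of each other.
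\end{examp}

If $G$ is simple, Lemma \ref{half} says that
\begin{equation}\label{crude}
m(V)\leq2n(\nu+c_\lam(V))\quad\text{for every }\lam\neq0.
\end{equation}
In the next two subsections we replace $\nu$ by $n$ here, at the cost of a constant factor.

\subsection{Groups of types $B_n$, $C_n$ and $D_n$}

\begin{lemma}\label{BCD}
Let $G$ be of type $B_n$, $C_n$ or $D_n$ with $n\geq5$, and let $\lam\neq0$. Then $m(V)\leq12n(2n+c_\lam(V))$.
\end{lemma}

\begin{proof}
Suppose that $\lam$ has exactly $j$ non-zero coordinates. Fewer than $2n$ positive roots involve any given coordinate, so $\dim G/P_\lam\leq2jn$.

Let $\mu\neq0$ be a weight. Let $w\in W$ be a uniformly random permutation followed by a uniformly random even sign change. With probability at least $j/n$, the permutation takes some non-zero coordinate of $\mu$ into the support of $\lam$. Fix such a permutation. Then $y=\langle w\mu,\lam\rangle$ has the form $\sum\pm b_i$, where $\beta^2=\sum b_i^2>0$. Any four of the signs are independent and uniform, as $n\geq5$. So $\mathbb Ey=0$, $\mathbb Ey^2=\beta^2$ and $\mathbb Ey^4\leq3\beta^4$. H\"older's inequality gives $\mathbb E|y|\geq\beta/\sqrt3$, while
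$$\tfrac12\,\mathbb E|y|=\mathbb E\max(-y,0)\leq\beta\,\mathbb P(y<0)^{1/2}.$$
Thus $y<0$ with probability at least $1/12$.

Weight multiplicities are $W$-invariant, so $\dim V_{\lam<0}\geq jm(V)/(12n)$. By Lemma \ref{collapse}(1),
$$c_\lam(V)\geq j\Big(\frac{m(V)}{12n}-2n\Big).$$
As $j\geq1$, the lemma follows.
\end{proof}

\subsection{Groups of type $A_n$}

Here $G=SL_N$ with $N=n+1$. Weights are integer vectors modulo $\ep_1+\dots+\ep_N$, and cocharacters are integer vectors $\lam=(\lam_1,\dots,\lam_N)$ with sum $0$. This case is harder, because $V_{\lam<0}$ can be a small part of $V$ even when $P_\lam$ is a Borel subgroup. We first describe the small irreducible modules.

\begin{lemma}\label{small}
Let $N\geq200$ and let $L$ be a non-trivial irreducible module with $\dim L\leq6N^3$. Then there are $r\in\{1,2,3\}$ and non-zero integers $a_1\geq\dots\geq a_r$ such that

$(1)$ $\dim L\leq N^r$;

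$(2)$ every weight of $L$ has the form $a_1\ep_{j_1}+\dots+a_r\ep_{j_r}$;

$(3)$ every such sum with pairwise distinct $j_1,\dots,j_r$ is a weight of $L$.
\end{lemma}

\begin{proof}
Suppose that no value occurs more than $N-4$ times among the coordinates of a weight. Then some union of its level sets has size between $4$ and $N-4$, so its $W$-orbit has at least $\binom N4>6N^3$ elements. Hence

\medskip
\noindent$(*)$ in a module of dimension at most $6N^3$, each weight is represented by a vector with at most three non-zero coordinates, and none is represented by a vector with four, five or six.

\medskip
Write $L$ as a tensor product of twists of modules $L(\om)$ with $\om\neq0$ restricted, and consider one of them. Represent $\om$ as in $(*)$. Let $u$ be the sum of its positive coordinates and $-v$ the sum of its negative ones.

In type $A_n$ a restricted irreducible module has the same set of weights as in characteristic $0$ \cite{Pr}. So if a weight of $L(\om)$ has a coordinate of absolute value at least $2$, we get another weight by moving one unit from it to a zero coordinate. Each such step increases the number of non-zero coordinates by $1$. By $(*)$ we must have $u+v\leq3$, and the process ends at a weight whose non-zero coordinates are $u$ entries $1$ and $v$ entries $-1$.

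Let $F$ be the natural module. A suitable tensor product of exterior powers of $F$ and $F^*$ has highest weight $\om$ and is a quotient of $F^{\otimes u}\otimes(F^*)^{\otimes v}$. So $L(\om)$ is a composition factor of the latter module.

Let $r$ be the sum of the numbers $u+v$ over all the tensor factors. If $r\geq4$, then the sum over some subset of the factors lies between $4$ and $6$. Adding weights with disjoint supports, we contradict $(*)$ for the product of these factors. So $r\leq3$. For a factor twisted by the $p$-power $q$, take $u$ of the integers $a_i$ equal to $q$ and $v$ of them equal to $-q$. Then (1)--(3) hold.
\end{proof}

\begin{propo}\label{typeA}
There is an absolute constant $C_1$ such that $m(V)\leq C_1N(N+c_\lam(V))$ for all $N\geq200$, all $SL_N$-modules $V$ and all $\lam\neq0$.
\end{propo}

\begin{proof}
Put $c=c_\lam(V)$. If $c\geq\nu$ then $m(V)\leq4Nc$ by (\ref{crude}). So assume that $c<\nu$. Then $m(V)\leq2N^3$ by (\ref{crude}). By Lemma \ref{zero}, every non-trivial composition factor $L$ of $V$ satisfies the hypothesis of Lemma \ref{small}. Put $\sigma(L)=a_1+\dots+a_r$.

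Divide these factors into three classes according to the sign of $\sigma(L)$. The direct sum $V'$ of the factors in one of the classes has dimension $m'\geq m(V)/3$, and $c\geq c_\lam(V')$ by Lemma \ref{collapse}(2). It suffices to bound $m'$. Twisting $V'$ by the inverse transpose automorphism and replacing $\lam$ by $-\lam$ changes the sign of $\sigma$ and preserves $c_\lam(V')$. So we may assume that $\sigma\geq0$ on the chosen class. We may also assume that $\lam_1\geq\dots\geq\lam_N$.

Let $L$ be a factor in this class. To an $r$-element subset of $\{1,\dots,N\}$, ordered so that $\lam_{j_1}\leq\dots\leq\lam_{j_r}$, we attach the weight $\mu=\sum a_i\ep_{j_i}$ of $L$. Distinct subsets give distinct weights, and
\begin{equation}\label{cheb}
r\langle\mu,\lam\rangle=\sigma(L)\sum_i\lam_{j_i}+\sum_{i<i'}(a_i-a_{i'})(\lam_{j_i}-\lam_{j_{i'}}).
\end{equation}
No term of the last sum is positive.

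\medskip
(i) Suppose that $\sigma=0$. Then $r\in\{2,3\}$ and $a_1>a_r$. By (\ref{cheb}), $\langle\mu,\lam\rangle<0$ whenever $\lam$ is not constant on the subset. The number of pairs on which $\lam$ is not constant is $D=\dim G/P_\lam\geq N-1$. The number of such triples is at least $D(N-2)/3\geq DN/4$. So
$$\dim L_{\lam<0}\geq\frac{DN^{r-2}}4\geq\frac{D\dim L}{4N^2}.$$
Lemma \ref{collapse}(1) gives $c\geq D(m'/(4N^2)-1)$, whence $m'\leq4N^2+8Nc$.

\medskip
From now on $\sigma>0$. For real $\tau>0$ put
$$J=\{j:|\lam_j|>\tau/4\},\qquad J^-=\{j:\lam_j<-\tau\}\subseteq J.$$
As $\sum\lam_j=0$, we have
$$\int_0^\infty|J|\,d\tau=4\sum_j|\lam_j|=8\int_0^\infty|J^-|\,d\tau.$$
So we can fix $\tau$ such that $1\leq|J|\leq8|J^-|$.

\medskip
(ii) Suppose that $|J|>N/2$. Then $|J^-|\geq N/16$. By (\ref{cheb}), every $r$-element subset of $J^-$ gives a weight with $\langle\mu,\lam\rangle<0$. So
$$\dim L_{\lam<0}\geq\binom{|J^-|}r\geq\Big(\frac N{48}\Big)^r\geq\frac{\dim L}{48^3}.$$
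Lemma \ref{collapse}(1) gives $m'\leq48^3(\nu+c)$.

\medskip
(iii) Suppose that $|J|\leq N/2$. The complement of $J$ is an interval. Let $Q$ be the special linear group on these coordinates and $B$ the group of upper triangular matrices in $G$. Then $P=QB$ is a parabolic subgroup with $\dim G/P\leq|J|N$. Let $U_L$ be the linear span of $Q\cdot L_{\lam\geq0}$. Since $B$ preserves $L_{\lam\geq0}$, the subspace $U_L$ is $P$-stable.

Represent the weights of $L$ by the vectors in Lemma \ref{small}(2), which all have coordinate sum $\sigma(L)$. The roots of $Q$ do not involve the coordinates in $J$. So every weight of $U_L$ agrees on $J$ with a weight of $L_{\lam\geq0}$.

From $r\leq3$ and $\sigma(L)>0$ we get $a_1>0$ and $\sum|a_i|\leq4a_1$. Let $j\in J^-$, and let $\mu$ be any weight of $L$ that agrees on $J$ with $a_1\ep_j$. Then
$$\langle\mu,\lam\rangle\leq a_1\lam_j+\frac\tau4\sum_i|a_i|<0.$$
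Hence no such $\mu$ is a weight of $U_L$. By Lemma \ref{small}(3), it follows that
$$\codim_LU_L\geq|J^-|\binom{N-|J|}{r-1}\geq\frac{|J|}8\Big(\frac N4\Big)^{r-1}\geq\frac{|J|\dim L}{128N}.$$
We apply Lemma \ref{collapse}(1) to $P$ and the sum of the $U_L$. This gives $c\geq|J|(m'/(128N)-N)$, whence $m'\leq128N(N+c)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{simple}}]
We may assume that $G$ is simply connected. By Theorem \ref{geom} and Lemma \ref{HM} with $K=1$, there is $\lam\neq0$ with $c_\lam(V)\leq t+5$. If $n<200$ we use (\ref{crude}). Otherwise $G$ is classical, and we use Lemma \ref{BCD} or Proposition \ref{typeA}. In all cases $m(V)$ is at most an absolute constant times $n(n+t)$. As $n^2\leq\dim G$, the result follows from Lemma \ref{zero}.
\end{proof}

\section{An application to irreducible modules for groups of large rank}\label{appl}

For large rank, the highest weights of the irreducible modules with polynomial invariants in \cite{KPV} lie in a few obvious families. We show that, once Frobenius twists are taken into account, neither a bounded number of relations nor a bounded defect produces any other family.

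\begin{theo}\label{large}
For every $t\geq0$ there is $n_0$, independent of $p$, with the following property. Let $G$ be simple and simply connected of rank $n\geq n_0$, and let $V=L(\om)$ with $\om\neq0$. Suppose that the homological dimension or the complete intersection defect of $k[V]^G$ is at most $t$. Then, after replacing $V$ by $V^*$ if necessary, one of the following holds for some powers $q,q'$ of $p$:

$(1)$ $\om\in\{q\om_1,\ q\om_2,\ (q+q')\om_1\}$;

$(2)$ $G$ is of type $A_n$ and $\om=q\om_1+q'\om_n$.
\end{theo}

\begin{proof}
For large $n$ the group $G$ is classical, and $\dim V\leq4Cn^2$ by Theorem \ref{simple}. By \cite[Theorem 5.1]{Lu}, for $n>11$ a non-trivial restricted irreducible module of dimension at most $n^3/8$ has, up to duality, highest weight $\om_1$, $\om_2$, $2\om_1$ or, in type $A_n$, $\om_1+\om_n$. The first of these modules has dimension greater than $n$, and the others have dimension at least $n^2/2$.

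Now apply Steinberg's tensor product theorem to $V$. For large $n$, either $V$ is a twist of one of these modules or their duals, or it has exactly two tensor factors, each a twist of $L(\om_1)$ or of its dual.
\end{proof}

\end{document}
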